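\documentclass[11pt]{amsart}
\usepackage[top=3cm, bottom=3.5cm, left=3cm, right=3cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\def\ddb{\partial\bar\partial}
\newtheorem{proposition}{Proposition}
\newtheorem{thm}{Theorem}
\DeclareMathOperator\Ree{Re}
\DeclareMathOperator\Imm{Im}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\Ric{Ric}
\DeclareMathOperator\ad{ad}

\begin{document}

\title{Type II singularities of the Chern-Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Type I scalar curvature bound, which holds at finite-time singularities of the K\"ahler-Ricci flow, fails for the Chern-Ricci flow on every compact complex manifold of dimension at least two whose canonical bundle is not pseudoeffective. It fails for an open set of initial potentials, and on Hopf surfaces of class 1 it fails for Gauduchon metrics.
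\end{abstract}

\maketitle

\section{Introduction}\label{s1}

A solution of the K\"ahler-Ricci flow on a compact manifold which becomes singular at a finite time $T$ has unbounded scalar curvature, by a theorem of Zhang \cite{zhang}. On a Fano manifold, with initial metric in the first Chern class, Perelman proved the Type I bound
\begin{align}\label{s1_TypeI}
R(\omega(t))\leq \frac{C}{T-t},
\end{align}
see \cite{sesumtian}. Jian-Song \cite{js1,js2} have recently established \eqref{s1_TypeI} for all finite-time solutions on compact K\"ahler manifolds, and have used it to bound the diameter and to prove Gromov-Hausdorff convergence at the singular time.

The Chern-Ricci flow, introduced by Gill \cite{gill} and Tosatti-Weinkove \cite{tw15}, is the same equation
\begin{align}\label{s1_Flow}
\frac{\partial}{\partial t}\omega=-\Ric(\omega),\qquad \omega(0)=\omega_0,
\end{align}
for Hermitian metrics. Here $\Ric(\omega)=-i\ddb\log\omega^n$ is the Chern-Ricci form, and $R(\omega)=\tr_\omega\Ric(\omega)$ is the Chern scalar curvature. Gill-Smith \cite{gs} proved that $R$ is again unbounded at a finite-time singularity. It has remained open whether \eqref{s1_TypeI} holds; we call the singularity \emph{Type II} if it does not. The explicit solutions on Hopf manifolds \cite{tw13,tw15} satisfy \eqref{s1_TypeI}. We refer to \cite{tw22} for a survey of the flow and its singularities, and to \cite{ac,sun} for recent work on surfaces.

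More is known for the continuity equation $\omega=\omega_0-s\Ric(\omega)$ of La Nave-Tian \cite{lt} and Sherman-Weinkove \cite{sw}. On Hopf surfaces of class 1, Shen-Smith \cite{ss} used the zeroth order term of this equation to turn a bound for the potential into a two-sided bound for the volume form, and deduced the analogue of \eqref{s1_TypeI}. They note that neither estimate was known for the flow, for which Tosatti-Weinkove \cite{tw15} and Edwards \cite{edwards} had bounded the metric from above.

In this paper, we bound the potential and the volume form on a sequence of shrinking balls to construct Type II singularities of the flow. All manifolds are connected.

\begin{thm}\label{s1_Theorem1}
Let $X$ be a compact complex manifold of dimension $n\geq2$ such that $K_X$ is not pseudoeffective, and let $0<\gamma<\frac12$. There are a Hermitian metric $\hat\omega_0$ and a nonempty $C^3$-open set of smooth functions $\varphi_0$ for which the solution of \eqref{s1_Flow} starting at $\omega_0=\hat\omega_0+i\ddb\varphi_0>0$ has a finite maximal time $T$ and satisfies, for some $p\in X$,
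\begin{enumerate}
\item $C^{-1}\omega_0\leq\omega(t)\leq C\omega_0$ at $p$, for all $t<T$;
\item $\displaystyle\liminf_{t\to T}\,(T-t)^{\gamma}\log\frac{\omega(t)^n}{\omega_0^n}=-\infty$ at every point of $X\setminus\{p\}$;
\item $\displaystyle\limsup_{t\to T}\,(T-t)^{1+\gamma}R(\omega(t))=+\infty$ at every point of $X\setminus\{p\}$.
\end{enumerate}
In particular, the singularity is of Type II.
\end{thm}

\noindent The theorem applies to $\mathbb P^n$ and to every uniruled projective manifold of dimension at least two, where \eqref{s1_TypeI} holds for all K\"ahler initial metrics. The hypothesis on $K_X$ is necessary for \textit{(2)}, as we show in Proposition \ref{s5_Converse}. We do not know whether the range of $\gamma$ is optimal.

On surfaces one usually takes $\omega_0$ to be Gauduchon, that is, $\ddb\omega_0=0$. This does not restore \eqref{s1_TypeI}. For $1<|\alpha|\leq|\beta|$, let $M_{\alpha,\beta}$ be the Hopf surface of class 1 obtained by dividing $\mathbb C^2\setminus\{0\}$ by $(z,w)\mapsto(\alpha z,\beta w)$. Following Gauduchon-Ornea \cite{go}, put $k_1=\log|\alpha|/\log|\alpha\beta|$ and $k_2=1-k_1$, and define $\Phi>0$, a metric $\omega_{\mathrm{GO}}$ and a form $\Theta$ by
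\begin{align*}
|z|^2\Phi^{-2k_1}+|w|^2\Phi^{-2k_2}=1,\qquad \omega_{\mathrm{GO}}=\frac{i\ddb\Phi}{\Phi},\qquad \Theta=\frac{i\partial\Phi\wedge\bar\partial\Phi}{\Phi^2}.
\end{align*}

\begin{thm}\label{s1_Theorem2}
Let $0<\gamma<\frac12$ and let $T>0$ be sufficiently small. Then the conclusions of Theorem \ref{s1_Theorem1} hold on $M_{\alpha,\beta}$, with maximal time $T$, for the Gauduchon metric $\hat\omega_0=2T\omega_{\mathrm{GO}}+(1-2T)\Theta$.
\end{thm}

\noindent These are the reference metrics of \cite{edwards,ss}, taken close to the singular time. We do not treat the class of $\omega_{\mathrm{GO}}$ itself. When $|\alpha|=|\beta|$, the choice $\varphi_0=0$ gives the explicit solution, which has $R=1/(T-t)$. Thus the type of the singularity is not determined by the $\ddb$-class of $\omega_0$.

Both theorems follow from one criterion. For a smooth volume form $\Omega$ write $\Ric(\Omega)=-i\ddb\log\Omega$. A function $u$ is $\theta$-plurisubharmonic if it is quasi-plurisubharmonic and $\theta+i\ddb u\geq0$.

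\begin{thm}\label{s1_Theorem3}
Let $\theta\geq0$ be a smooth $(1,1)$-form and $\Omega$ a smooth volume form on a compact complex manifold $X$. Suppose that
\begin{enumerate}
\item[(A1)] $\chi:=\theta+\Ric(\Omega)$ is positive definite;
\item[(A2)] every bounded $\theta$-plurisubharmonic function is constant;
\item[(A3)] on some nonempty open set, $\ker\theta$ is spanned by one smooth $(1,0)$-vector field $Z$, and $Z,\bar Z,[Z,\bar Z]$ are linearly independent.
\end{enumerate}
Let $0<\gamma<\frac12$ and let $T>0$ be sufficiently small. Then the conclusions of Theorem \ref{s1_Theorem1} hold, with maximal time $T$, for $\hat\omega_0=\theta+T\Ric(\Omega)$.
\end{thm}

\noindent The mechanism is as follows. By (A2) the potential tends to a constant, and \eqref{s1_TypeI} would force it to do so at the rate $(T-t)|\log(T-t)|$. Condition (A3), which no closed form satisfies, allows the potential to have an isolated well of the much larger depth $(T-t)^{1-\gamma}$. We show that such a well survives until time $T$. For this we restart at a sequence of times tending to $T$, and treat the flow each time as a supersolution of the continuity equation. As in \cite{ss}, we then estimate in turn the potential, the volume form and the trace of the metric. The picture of a flow which follows a shrinking contact set appears, for a large parameter limit of the twisted K\"ahler-Ricci flow, in the work of Berman-Lu \cite{bl}.

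Section \ref{s2} fixes notation and recalls some general inequalities. In Section \ref{s3} we construct barriers, and in Section \ref{s4} we use them to prove Theorem \ref{s1_Theorem3}. Theorems \ref{s1_Theorem1} and \ref{s1_Theorem2} are deduced in Sections \ref{s5} and \ref{s6}.

\section{Preliminaries}\label{s2}

\noindent Until the end of Section \ref{s4} we assume (A1)--(A3). For $0\leq t<T\leq\frac12$, the reference metrics are
\begin{align}\label{s2_Reference}
\hat\omega=\theta+(T-t)\Ric(\Omega)=(1-T+t)\theta+(T-t)\chi\geq\tfrac12\theta+(T-t)\chi.
\end{align}
By \cite[Theorem 1.2]{tw15}, the flow exists as long as $\omega_0-t\Ric(\omega_0)$ can be made positive by adding $i\ddb$ of a smooth function. So the solution starting at $\omega_0=\hat\omega_0+i\ddb\varphi_0>0$ exists on $[0,T)$. It has the form $\omega=\hat\omega+i\ddb\varphi$, where
\begin{align}\label{s2_Scalar}
\dot\varphi=\log\frac{\omega^n}{\Omega},\qquad\varphi(0)=\varphi_0.
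\end{align}

Write $\Box=\partial_t-\Delta_\omega$, with $\Delta_\omega=\tr_\omega i\ddb$. Fix $t_0\in[0,T)$ and put $s=t-t_0$. Since $\Box R=|\Ric|^2\geq R^2/n$, the maximum principle gives
\begin{align}\label{s2_Concavity}
\ddot\varphi=-R\leq\frac ns\qquad\text{for }s>0.
\end{align}
Hence $\dot\varphi(t)\leq\dot\varphi(t_0+s')+n\log(s/s')$ for $0<s'<s$. Averaging over $s'$ gives the well-known inequality (cf.\ \cite{tz,tw15})
\begin{align}\label{s2_Continuity}
\log\frac{\omega^n}{\Omega}\leq\frac{\varphi-\varphi(t_0)}{s}+n.
\end{align}
With equality and without the last term, this is the scalar form of the continuity equation starting at $\omega(t_0)$.

Let $S=\tr_\chi\omega$. As $\omega-\chi$ is closed, the computation of Cherrier \cite{cherrier} (see \cite[Sections 3--4]{tw15} or \cite[Section 2]{ss}) shows that, wherever $S\geq1$,
\begin{align}\label{s2_Trace}
\Box\log S\leq C\tr_\omega\chi+\frac CS\,|\partial\log S|_\omega\,(\tr_\omega\chi)^{1/2},
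\end{align}
with $C$ depending only on $\chi$.

Inside the open set of (A3), fix a holomorphic chart whose image contains the closed ball $\overline{B(0,2)}$. Balls, the real derivatives $D^k$ and the spatial H\"older seminorm $[\,\cdot\,]_{1/2}$ refer to this chart, and matrices carry the operator norm. For $|y|\leq\frac12$ let $d_y(x)=\min(|x-y|,1)$, extended by $1$ to all of $X$. For $0<r\leq1$ put
\begin{align*}
P_{r,y}=r^2\log\left(1+\frac{d_y^2}{r^2}\right).
\end{align*}
This function is increasing in $r$, and is smooth and plurisubharmonic on $B(y,1)$. For $0<\kappa\leq1$ we have $\log(1+u/\kappa^2)\leq\log(1+u)+2|\log\kappa|$, and so
\begin{align}\label{s2_Profile}
P_{\kappa r,y}\leq\kappa^2(1+3|\log\kappa|)P_{r,y}\qquad\text{on }X\setminus B(y,r).
\end{align}

Finally, fix exponents
\begin{align*}
3<q<q'<4,\qquad \frac2q\leq1-\gamma.
\end{align*}
Positive constants $C,c$ depend only on $\theta$, $\Omega$, the chart and these exponents, unless a subscript shows a further dependence. They never depend on $T$, $r$ or $y$.

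\section{Barriers}\label{s3}

\noindent In this section we modify $P_{r,y}$ away from $y$ so that it becomes $\theta$-plurisubharmonic up to an error much smaller than $r^2$. We begin with a model. On $\mathbb C\times\mathbb C^{n-1}$, with coordinates $(z,w)$, put
\begin{align*}
Z_0=\partial_z+\bar z\,\partial_{w_1},\qquad L_0u=\ddb u(Z_0,\bar Z_0),\qquad\varrho=(|z|^4+|w|^2)^{1/4}.
\end{align*}
Homogeneity refers to the dilations $\delta_\lambda(z,w)=(\lambda z,\lambda^2w)$, for which $L_0(u\circ\delta_\lambda)=\lambda^2(L_0u)\circ\delta_\lambda$.

\begin{proposition}\label{s3_Model}
For each $0<b<4$ there is a smooth positive function $G$ on $\mathbb C^n\setminus\{0\}$, homogeneous of degree $-b$, with $L_0G<0$.
\end{proposition}
\begin{proof}
First work in the variables $(z,w_1)\in\mathbb C^2$. In the coordinates $z$, $\tau=\Imm w_1$ and $\sigma=2\Ree w_1-|z|^2$ we have
\begin{align*}
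Z_0=\partial_z-\tfrac i2\bar z\,\partial_\tau,\qquad L_0=\tfrac12(Z_0\bar Z_0+\bar Z_0Z_0)-\partial_\sigma.
\end{align*}
Thus $L_0$ is the heat operator of the three-dimensional Heisenberg group, with time $\sigma$. By Folland \cite[Sections 2--3]{folland}, $-L_0$ has a nonnegative fundamental solution which is smooth away from the origin and homogeneous of degree $-4$. Take $0\leq f\in C_c^\infty(\mathbb C^2)$ with $f=1$ on $\{\varrho\leq1\}$. Group convolution gives a smooth function $u\geq0$ with
\begin{align*}
L_0u=-f,\qquad u=O(\varrho^{-4}),\qquad Z_0u=O(\varrho^{-5})\quad\text{as }\varrho\to\infty.
\end{align*}
Since $L_0u(0)<0$, we have $u(0)>0$.

Let $\zeta(z,w_1)$ and $\zeta'(w_2,\dots,w_{n-1})$ be cutoff functions, equal to $1$ on $\{\varrho\leq1\}$ and supported in $\{\varrho\leq2\}$ in their respective variables. If $n=2$, take $\zeta'=1$. For large $N$, the function $v=\zeta'\cdot(\zeta\circ\delta_{1/N})\cdot u$ has compact support in $\mathbb C^n$ and satisfies
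\begin{align*}
L_0v\leq-\mathbf 1_{\{\varrho\leq1\}}+CN^{-6}\,\mathbf 1_{\{\varrho\leq4N\}}.
\end{align*}
Define $G(x)=\int_0^\infty\lambda^{b-1}v(\delta_\lambda x)\,d\lambda$ for $x\neq0$. It is smooth, positive and homogeneous of degree $-b$. On $\{\varrho=1\}$,
\begin{align*}
(b+2)L_0G\leq-1+CN^{-6}(4N)^{b+2},
\end{align*}
which is negative for large $N$ because $b<4$.
\end{proof}

\noindent We now transplant $G$ to $X$ using (A3):

\begin{proposition}\label{s3_Barrier}
There are $K\geq1$ and $0<\eta<1$ such that, for all small $r$ and all $|y|\leq\frac12$, there is $\Psi_{r,y}\in C^\infty(X)$ with
\begin{enumerate}
\item $\Psi_{r,y}=P_{r,y}$ on $B(y,r^{1-\eta})$, and $P_{r,y}\leq\Psi_{r,y}\leq KP_{r,y}$ on $X$;
\item $-\frac12\theta-r^{q'}\chi\leq i\ddb\Psi_{r,y}\leq K\chi$ on $X$.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose $0<a<\frac12$ and $0<b<4$ with $2+ab>q'$, and choose $0<\eta<1-2a$.

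After a translation and a unitary change of coordinates, $y=0$ and $\ker\theta$ is spanned near $0$ by
\begin{align*}
Z=\partial_z+\sum_j\big(\alpha_jz+\beta_j\bar z+O(\varrho^2)\big)\partial_{w_j}.
\end{align*}
Replacing $w_j$ by $w_j-\alpha_jz^2/2$ removes the $\alpha_j$. By (A3) the vector $(\beta_j)$ is nonzero, so a linear change of $w$ makes it $(1,0,\dots,0)$. Then $Z=Z_0+\sum_jO(\varrho^2)\partial_{w_j}$. By compactness, these coordinate changes, their inverses and the error terms are bounded uniformly in $y$.

Let $G$ be given by Proposition \ref{s3_Model}. By homogeneity, $G_{z\bar z}$, $G_{z\bar w_j}$ and $G_{w_j\bar w_k}$ are of order $\varrho^{-b-2}$, $\varrho^{-b-3}$ and $\varrho^{-b-4}$. Hence $-\ddb G(Z,\bar Z)\geq c\varrho^{-b-2}$ on $\{\varrho\leq\varrho_0\}$, for a small uniform $\varrho_0$. For $V=\xi_0Z+\sum_j\xi_j\partial_{w_j}$ and $\xi=(\xi_1,\dots,\xi_{n-1})$, we have there $\theta(V,\bar V)\geq c|\xi|^2$, regarding $\theta$ as a Hermitian form, and
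\begin{align*}
-\ddb G(V,\bar V)\geq\varrho^{-b-4}\big(c\varrho^2|\xi_0|^2-C\varrho|\xi_0||\xi|-C|\xi|^2\big)\geq-C\varrho^{-b-4}|\xi|^2.
\end{align*}
Let $G_y$ be the product of $G$ with a cutoff function which equals $1$ on $\{\varrho\leq\varrho_0/2\}$ and is supported in $\{\varrho<\varrho_0\}$. Outside the latter set put $G_y=0$ and $\varrho=\varrho_0$. Then
\begin{align}\label{s3_Green}
-i\ddb G_y\geq-C\varrho^{-b-4}\theta-C\chi\qquad\text{on }X\setminus\{y\}.
\end{align}

Write $P=P_{r,y}$, $\nu=\max P=r^2\log(1+r^{-2})$ and $h=r^a$. Fix a smooth convex function $F$ with $F(u)=0$ for $u\leq-1$ and $F(u)=u$ for $u\geq1$. Define
\begin{align*}
E=\nu(4-h^bG_y),\qquad\Psi_{r,y}=P+\nu F\Big(\frac{E-P}{\nu}\Big).
\end{align*}
On $\{\varrho\leq ch\}$ we have $E\leq-\nu$, so $\Psi_{r,y}=P$. On $\{\varrho\geq Ch\}$ we have $E\geq2\nu$, so $\Psi_{r,y}=E$. Thus $\Psi_{r,y}$ is smooth on $X$, and $P\leq\Psi_{r,y}\leq5\nu$. The set $\{\varrho\leq ch\}$ contains a ball about $y$ of radius comparable to $h^2$, hence contains $B(y,r^{1-\eta})$. Outside this last ball $P\geq c\nu$. This proves \textit{(1)}.

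Part \textit{(2)} is clear on $\{\varrho\leq ch\}$. On the rest of $X$ we use
\begin{align*}
i\ddb\Psi_{r,y}=(1-F')\,i\ddb P+F'\,i\ddb E+\nu^{-1}F''\,i\partial(E-P)\wedge\bar\partial(E-P),
\end{align*}
in which the terms involving $P$ vanish on $\{\varrho\geq Ch\}$. By \eqref{s3_Green},
\begin{align*}
i\ddb E\geq-C\nu h^{-4}\theta-C\nu h^b\chi.
\end{align*}
Our choice of $a$ and $b$ gives $\nu h^{-4}\to0$ and $\nu h^b=o(r^{q'})$ as $r\to0$, which proves the lower bound. The upper bound follows from $|D^2P|\leq C$, $|D^2E|\leq C\nu h^{-4}$ and $|DE|+|DP|\leq C\nu h^{-2}$.
\end{proof}

\section{Wells}\label{s4}

\noindent In this section we prove Theorem \ref{s1_Theorem3}. We only consider initial potentials with $i\ddb\varphi_0\leq2K\chi$. At a spatial maximum of $\varphi-\varphi_0$ we then have $\omega\leq C\chi$, so $\varphi\leq\varphi_0+Ct$. By \eqref{s2_Continuity} with $t_0=0$,
\begin{align}\label{s4_Upper}
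\dot\varphi\leq C\qquad\text{on }X\times[0,T).
\end{align}

Let $0<\delta\leq\frac1{100}$ be a constant to be fixed shortly. Suppose that $T-t_0=r^q$ and $|y|\leq\frac12$, and put $m=\varphi(y,t_0)$. We say that $\varphi(t_0)$ has a \emph{well of radius $r$ at $y$} if
\begin{enumerate}
\item[(W1)] $D\varphi(y,t_0)=0$, and $|D^2\varphi(t_0)-2I|\leq\delta$ on $B(y,r)$;
\item[(W2)] $\varphi(t_0)\geq m+10^{-3}P_{r,y}$ on $X\setminus B(y,r)$;
\item[(W3)] $[D^2\varphi(t_0)]_{1/2}\leq r^{-1/2}$ on $B(y,r)$.
\end{enumerate}
Assume this, and for $0<\lambda<1$ define times $t_1<t_2$ by
\begin{align*}
T-t_1=(\lambda r)^q,\qquad T-t_2=\tfrac12(\lambda r)^q.
\end{align*}
Our aim is to find a well of radius $\lambda r$ at time $t_1$. Throughout, $r$ is small in terms of $\lambda$, and $s=t-t_0\leq r^q$.

We first build a lower barrier which agrees with $\varphi(t_0)$ near $y$. By \eqref{s2_Profile} we can fix $\kappa\leq\frac1{20}$, independent of $\lambda$, with $KP_{10\kappa r,y}\leq10^{-3}P_{r,y}$ outside $B(y,r)$. Put $\ell=\kappa r$. Choose a smooth function $k$ on $[0,100]$ with $k'>0$, $k(u)=u$ on $[0,1]$ and $k(u)\leq\min(u,2)$, and let $H(u)=\int_0^uk(v)v^{-1}dv$. Then $H(|x|^2)$ is strictly plurisubharmonic, $H(u)=u$ on $[0,1]$, and $u/100\leq H(u)\leq\min(u,11)$.

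On $B(y,r)$ write $\varphi(t_0)=m+|x-y|^2+e$, so that $|D^2e|\leq\delta$ and $|e|\leq\frac\delta2|x-y|^2$. Define
\begin{align*}
\psi_1&=m+\ell^2H\big(|x-y|^2/\ell^2\big)+e&&\text{on }\overline{B(y,10\ell)},\\
\psi_2&=m+\Psi_{10\ell,y}-2\ell^2&&\text{on }X,
\end{align*}
and set $\psi_1=-\infty$ elsewhere. Fix $\delta$, depending only on $H$, so small that $i\ddb\psi_1\geq c\chi$. By \eqref{s2_Reference}, Proposition \ref{s3_Barrier} and $q'>q$, for $t\in[t_0,t_2]$ we have
\begin{align}\label{s4_Positive}
\hat\omega+i\ddb\psi_1\geq c\chi,\qquad\hat\omega+i\ddb\psi_2\geq\tfrac14(\lambda r)^q\chi.
\end{align}
Moreover,
\begin{align}\label{s4_Below}
\psi_1\leq\varphi(t_0)\ \text{ with equality on }B(y,\ell),\qquad\psi_2\leq\varphi(t_0)-\ell^2\ \text{ on }X.
\end{align}
The first assertion is clear. Outside $B(y,r)$ the second follows from (W2) and the choice of $\kappa$. Inside $B(y,r)$ we have $\Psi_{10\ell,y}=P_{10\ell,y}$, and it follows from $0.99u-\log(1+u)\geq-0.01$ with $u=|x-y|^2/(10\ell)^2$.

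On $\partial B(y,10\ell)$ we have $\psi_1\leq m+12\ell^2$ and $\psi_2\geq m+67\ell^2$. Hence
\begin{align*}
\psi=\max(\psi_1,\psi_2),\qquad\tilde\psi=\max(\psi_1,\psi_2-\ell^2)
\end{align*}
are continuous on $X$, and a branch which attains either maximum at a point is smooth near that point. Using $\psi_1$ inside $B(y,10\ell)$ and $\psi_2$ outside, we also get
\begin{align}\label{s4_Growth}
\psi\geq m+\tfrac1{200}P_{10\ell,y}\qquad\text{on }X.
\end{align}

\noindent The first estimates are for the potential and the volume form:

\begin{proposition}\label{s4_C0Estimate}
Suppose that $\varphi(t_0)$ has a well of radius $r$ at $y$. Then $\varphi\geq\psi-C_1s$ on $X\times[t_0,t_2]$, with $C_1$ independent of $\lambda$. Furthermore, on $B(y,\ell)$,
\begin{align*}
|\varphi-\varphi(t_0)|\leq Cs\quad\text{for }t\in[t_0,t_2],\qquad C_\lambda^{-1}\leq\frac{\omega^n}{\Omega}\leq C\quad\text{for }t\in[t_0,t_1].
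\end{align*}
\end{proposition}
\begin{proof}
Fix $t>t_0$, let $x_0$ be a minimum point of $\varphi-\psi$, and choose $j$ with $\psi(x_0)=\psi_j(x_0)$. Then $\varphi-\psi_j$ has a local minimum at $x_0$, so $\omega\geq\hat\omega+i\ddb\psi_j$ there. By \eqref{s2_Continuity}, at $x_0$,
\begin{align*}
\varphi-\psi\geq\varphi(t_0)-\psi_j+s\log\frac{(\hat\omega+i\ddb\psi_j)^n}{\Omega}-ns.
\end{align*}
Now use \eqref{s4_Positive} and \eqref{s4_Below}. If $j=1$, the right side is at least $-C_1s$. If $j=2$, it is at least $\ell^2-Cr^q|\log(\lambda r)|\geq0$. This proves the first claim. Together with \eqref{s4_Upper} and \eqref{s4_Below} it gives the second.

For $t\in(t_0,t_1]$ put $t'=t+\frac12\lambda^qs\leq t_2$. On $B(y,\ell)$, the second claim and \eqref{s2_Concavity} give
\begin{align*}
-Cs\leq\varphi(t')-\varphi(t)\leq\tfrac12\lambda^qs\,(\dot\varphi(t)+n).
\end{align*}
So $\dot\varphi\geq-C_\lambda$ there, and the upper bound is \eqref{s4_Upper}.
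\end{proof}

\noindent Next we bound the metric. The test function has the form used in \cite[Section 5]{ss}; its last term is due to Phong-Sturm \cite{ps}.

\begin{proposition}\label{s4_C2Estimate}
Suppose that $\varphi(t_0)$ has a well of radius $r$ at $y$. Then $C_\lambda^{-1}\chi\leq\omega\leq C_\lambda\chi$ on $B(y,\ell)\times[t_0,t_1]$.
\end{proposition}
\begin{proof}
On $X\times(t_0,t_1]$ define
\begin{align*}
U=\frac{\varphi-\tilde\psi}{s}+C_1+1,\qquad Q=\log S-AU+\frac1U,
\end{align*}
where $A\geq2$ will depend on $\lambda$. By Proposition \ref{s4_C0Estimate}, $U\geq1$ everywhere, $U\leq C$ on $B(y,\ell)$, and
\begin{align}\label{s4_Gap}
U\geq\ell^2/s\geq\kappa^2r^{2-q}\qquad\text{wherever }\tilde\psi=\psi_2-\ell^2.
\end{align}
It suffices to prove $Q\leq C$. This bounds $S$ on $B(y,\ell)$, and the volume estimate then bounds $\omega$ from below.

As $t\downarrow t_0$, $Q\to-\infty$ uniformly outside $B(y,10\ell)$ by \eqref{s4_Gap}, while $Q\leq C$ inside by (W1). So we may assume that $Q$ attains its maximum at a point with $t>t_0$, and that $Q\geq1$ there. Then $S\geq e^{AU}$ at this point.

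Replace $\tilde\psi$ by a branch which equals it at this point. This can only increase $U$ and decrease $Q$ nearby, so we still have a local maximum. Let $\omega'=\hat\omega+i\ddb\psi_j$ for that branch. By \eqref{s4_Positive} and \eqref{s4_Gap}, in both cases $\omega'\geq\mu\chi$ for a number $\mu$ with
\begin{align}\label{s4_Mu}
\mu\geq\tfrac14\lambda^qs,\qquad(n-1)\log(1/\mu)\leq U+C.
\end{align}

At the maximum, $\partial\log S=(A+U^{-2})\partial U$. Since $A^2U^3\leq e^{2AU}\leq S^2$, the last term of \eqref{s2_Trace} is at most $2U^{-3}|\partial U|^2_\omega+C\tr_\omega\chi$. Also $\Box(1/U)=-U^{-2}\Box U-2U^{-3}|\partial U|_\omega^2$. Therefore
\begin{align*}
0\leq\Box Q\leq C_2\tr_\omega\chi-(A+U^{-2})\Box U,
\end{align*}
with $C_2$ independent of $A$. Take $A=2+8C_2\lambda^{-q}$. Then \eqref{s4_Mu} gives $s\Box U\leq\frac12\tr_\omega\omega'$. On the other hand,
\begin{align*}
s\Box U=\dot\varphi-n+\tr_\omega\omega'-(U-C_1-1).
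\end{align*}
If $\sigma_1,\dots,\sigma_n$ are the eigenvalues of $\omega$ with respect to $\omega'$, we conclude that
\begin{align*}
\sum_j\Big(\log\sigma_j+\frac1{2\sigma_j}\Big)\leq U+n+\log\frac{\Omega}{\omega'^n}.
\end{align*}
Every summand is positive, so $\sigma_j\leq Ce^U\chi^n/\omega'^n$ for each $j$. Hence
\begin{align*}
S\leq Ce^U\frac{\chi^n}{\omega'^n}\tr_\chi\omega'\leq Ce^U\mu^{1-n}\leq Ce^{2U}
\end{align*}
by \eqref{s4_Mu}. As $A\geq2$, this gives $Q\leq C$.
\end{proof}

\noindent To control the real Hessian we need a local Schauder estimate up to the initial time. In its statement $\ell$, $t_0$ and $t_1$ are arbitrary.

\begin{proposition}\label{s4_Schauder}
Let $\ell\leq\frac14$, $t_1-t_0\leq\ell^3$ and $1\leq M\leq\ell^{-1/2}$. Suppose that $\Lambda^{-1}\chi\leq\omega\leq\Lambda\chi$ on $B(y,\ell)\times[t_0,t_1]$ and that $[D^2\varphi(t_0)]_{1/2}\leq M$ on $B(y,\ell)$. Then on $B(y,\ell/2)$, for $t\in[t_0,t_1]$,
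\begin{align*}
|D^2\varphi(t)-D^2\varphi(t_0)|\leq C_\Lambda Ms^{1/4},\qquad[D^2\varphi(t)]_{1/2}\leq C_\Lambda M.
\end{align*}
\end{proposition}
\begin{proof}
In this proof constants may depend on $\Lambda$. Fix $x_0\in B(y,\ell/2)$, let $\Pi$ be the second order Taylor polynomial of $\varphi(t_0)$ at $x_0$, and put $u=\varphi-\Pi-s\dot\varphi(x_0,t_0)$. Let $g,\hat g$ be the matrices of $\omega,\hat\omega$, and identify $\Omega$ with its density. Subtracting from \eqref{s2_Scalar} its value at $(x_0,t_0)$ gives
\begin{align}\label{s4_Linear}
\dot u-a^{j\bar k}u_{j\bar k}=a^{j\bar k}\big(\hat g_{j\bar k}-\hat g_{j\bar k}(x_0,t_0)\big)-\log\frac{\Omega}{\Omega(x_0)},
\end{align}
where $a=\int_0^1\big(\tau g+(1-\tau)g(x_0,t_0)\big)^{-1}d\tau$ is uniformly elliptic. The right side is $O(|x-x_0|+s)$.

We have $|u|\leq M|x-x_0|^{5/2}+Cs$ and $s\leq\ell^3$. So $|u|\leq CM|x-x_0|^{5/2}$ on the parabolic boundary of $B(x_0,\ell/2)\times[t_0,t_1]$. For a large constant $N$, the function $v=|x-x_0|^2+Ns$ satisfies $(\partial_t-a^{j\bar k}\partial_j\partial_{\bar k})v^{5/4}\geq v^{1/4}$. The maximum principle gives $|u|\leq CMv^{5/4}$.

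Now fix $s>0$ and rescale:
\begin{align*}
\tilde u(\xi,\tau)=s^{-1}u(x_0+\sqrt s\,\xi,\,t_0+s\tau),\qquad(\xi,\tau)\in B(0,1)\times[0,1].
\end{align*}
Then $|\tilde u|\leq CMs^{1/4}\leq C$. The function $\tilde u$ solves a parabolic complex Monge-Amp\`ere equation with uniformly smooth data, and its metric is bounded above and below. The interior Evans-Krylov estimate for such equations (see \cite{gill,twwy}) and Schauder theory bound all its derivatives on $B(0,\frac12)\times[\frac12,1]$. So on this set the rescaled equation \eqref{s4_Linear} has coefficients bounded in every $C^k$, and right side $O(\sqrt s)$ in every $C^k$. The linear interior estimates yield
\begin{align*}
|D^2\varphi(x_0,t)-D^2\varphi(x_0,t_0)|+\sqrt s\,|D^3\varphi(x_0,t)|\leq CMs^{1/4}.
\end{align*}
This contains the first claim. The second follows from the bound on $D^3\varphi$ for pairs of points at distance at most $\sqrt s$, and from the first claim for the other pairs.
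\end{proof}

\noindent We can now pass from one scale to the next:

\begin{proposition}\label{s4_Step}
There is $\lambda\leq\kappa/8$ such that the following holds for all small $r$. Suppose that $\varphi(t_0)$ has a well of radius $r$ at $y$, with $|y|\leq\frac14$. Then
\begin{enumerate}
\item $|D^2\varphi-D^2\varphi(t_0)|\leq Cr^{1/4}$ on $B(y,\ell/4)\times[t_0,t_1]$;
\item $\varphi(t_1)$ has a critical point $y'$ with $|y'-y|\leq\lambda r/2$ and $|\varphi(y',t_1)-m|\leq Cr^q$;
\item $\varphi(t_1)$ satisfies {\rm(W2)} and {\rm(W3)} with center $y'$ and radius $\lambda r$.
\end{enumerate}
\end{proposition}
\begin{proof}
Since $q>3$, we have $t_1-t_0\leq(\ell/2)^3$. Propositions \ref{s4_C2Estimate} and \ref{s4_Schauder}, with $M=r^{-1/2}$, give $|D^2\varphi-D^2\varphi(t_0)|\leq C_\lambda r^{1/4}$ on $B(y,\ell/2)\times[t_0,t_1]$. For small $r$ it follows that $|D^2\varphi-2I|\leq1$ there. So $C^{-1}\chi\leq\omega\leq C\chi$ on this set, now with $C$ independent of $\lambda$. A second application of Proposition \ref{s4_Schauder} gives \textit{(1)}, and
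\begin{align*}
[D^2\varphi(t_1)]_{1/2}\leq C_3r^{-1/2}\qquad\text{on }B(y,\ell/4),
\end{align*}
with $C_3$ independent of $\lambda$. We fix $\lambda=\min(\kappa/8,C_3^{-2})$.

On $\overline{B(y,\ell)}$ we have $\varphi(t_0)\geq m+\frac12|x-y|^2$ and $|\varphi(t_1)-\varphi(t_0)|\leq Cr^q$. So the minimum $m'$ of $\varphi(t_1)$ on this ball satisfies $|m'-m|\leq Cr^q$, and is attained at a point $y'$ with $|y'-y|\leq Cr^{q/2}\leq\lambda r/2$. This proves \textit{(2)}. It also shows that $\overline{B(y',\lambda r)}\subset B(y,\ell/4)$, so (W3) holds.

Outside $B(y',\lambda r)$ we have $d_y\geq d_{y'}/2$, hence $P_{10\ell,y}\geq P_{\lambda r,y}\geq\frac14P_{\lambda r,y'}$. By Proposition \ref{s4_C0Estimate} and \eqref{s4_Growth},
\begin{align*}
\varphi(t_1)-m'\geq\tfrac1{800}P_{\lambda r,y'}-Cr^q\geq10^{-3}P_{\lambda r,y'}
\end{align*}
there, since $P_{\lambda r,y'}\geq(\lambda r)^2\log2$. This is (W2).
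\end{proof}

\begin{proof}[Proof of Theorem \ref{s1_Theorem3}]
Put $r_0=T^{1/q}$ and consider $\Psi=\Psi_{Lr_0,0}$, where $L$ is a large constant and $T$ is small in terms of $L$. By Proposition \ref{s3_Barrier},
\begin{align*}
\hat\omega_0+i\ddb\Psi\geq\tfrac12T\chi,\qquad i\ddb\Psi\leq K\chi,\qquad\Psi\geq P_{r_0,0}.
\end{align*}
On $B(0,2r_0)$ we have $\Psi=P_{Lr_0,0}$, so $|D^2\Psi-2I|+r_0|D^3\Psi|\leq CL^{-2}$ there. Fix $L$ with $CL^{-2}\leq\delta/4$.

Let $\varphi_0$ be any smooth function sufficiently close to $\Psi$ in $C^3(X)$. Then $\omega_0>0$ and $i\ddb\varphi_0\leq2K\chi$. Moreover $\varphi_0$ has a critical point $y_0$ close to $0$, at which it has a well of radius $r_0$, with $\delta/2$ in place of $\delta$ in (W1).

Put $r_k=\lambda^kr_0$ and $\tau_k=T-r_k^q$. We apply Proposition \ref{s4_Step} repeatedly. At step $k$ the bound on $|D^2\varphi-2I|$ increases by at most $Cr_k^{1/4}$, and $\sum_kCr_k^{1/4}\leq\delta/2$ for small $T$. So for every $k$, $\varphi(\tau_k)$ has a well of radius $r_k$ at a point $y_k$, and $\overline{B(y_{k+1},r_{k+1})}\subset B(y_k,\kappa r_k/4)$. These balls shrink to a point $p$, at which $|D^2\varphi-2I|\leq\delta$ for all $t<T$. This proves conclusion \textit{(1)} of Theorem \ref{s1_Theorem1}.

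The numbers $m_k=\varphi(y_k,\tau_k)=\min_X\varphi(\tau_k)$ converge to some $m_\infty$, with $|m_k-m_\infty|\leq Cr_k^q$. By \eqref{s4_Upper}, $\varphi+C(T-t)$ decreases to a limit $\varphi_T\geq m_\infty$, which is bounded and $\theta$-plurisubharmonic. By (W1), $\varphi_T(p)=m_\infty$. Hence $\varphi_T\equiv m_\infty$ by (A2).

Fix $x\neq p$. For large $k$, (W2) gives
\begin{align*}
-\int_{\tau_k}^T\dot\varphi(x,t)\,dt=\varphi(x,\tau_k)-m_\infty\geq c\,r_k^2|\log r_k|\geq c\,(T-\tau_k)^{1-\gamma}|\log(T-\tau_k)|.
\end{align*}
Thus $(T-t)^\gamma\dot\varphi(x,t)$ is not bounded below, which is conclusion \textit{(2)}. Since $\ddot\varphi=-R$, an upper bound for $(T-t)^{1+\gamma}R(x,t)$ would integrate to such a lower bound. This proves conclusion \textit{(3)}, and shows that $T$ is the maximal time.
\end{proof}

\section{Manifolds with non-pseudoeffective canonical bundle}\label{s5}

\noindent Recall that $K_X$ is pseudoeffective if $-\Ric(\Omega)+i\ddb u\geq0$ for some quasi-plurisubharmonic function $u\not\equiv-\infty$. Theorem \ref{s1_Theorem1} follows from Theorem \ref{s1_Theorem3} and the next result:

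\begin{proposition}\label{s5_Existence}
Suppose that $n\geq2$ and that $K_X$ is not pseudoeffective. Then there are $\theta$ and $\Omega$ satisfying {\rm(A1)--(A3)}.
\end{proposition}
\begin{proof}
\emph{Step 1.} By Lamari's lemma \cite[Lemme 3.3]{lamari}, $K_X$ is pseudoeffective if and only if $\int_X\Ric(\Omega)\wedge\omega_G^{n-1}\leq0$ for every Hermitian metric with $\ddb\omega_G^{n-1}=0$. Choose such a metric for which the integral is positive. The image of $\Delta_{\omega_G}$ consists of the functions of mean zero. So, after changing $\Omega$ and scaling $\omega_G$, we may assume that $\tr_{\omega_G}\Ric(\Omega)=n$ (cf.\ \cite{yang}).

Let $B$ be the Hermitian endomorphism which represents $\Ric(\Omega)$ with respect to $\omega_G$. Its largest eigenvalue is at least $1$ everywhere. Take a smooth function $f$ which is positive on $(-\infty,\frac12)$ and zero on $[\frac12,\infty)$, and let $\theta_1\geq0$ be the smooth form represented by $f(B)$. Multiplying $f$ by a large constant, we arrange that $\theta_1+\Ric(\Omega)>0$.

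Near any point $x$, the eigenspaces for the eigenvalues close to the largest eigenvalue of $B(x)$ add up to a smooth subbundle of $\ker\theta_1$. So there are a finite open cover $\{U_j\}$ of $X$ and nowhere vanishing smooth $(1,0)$-vector fields $Y_j$ on $U_j$ with values in $\ker\theta_1$.

\emph{Step 2.} Call a $(1,0)$-vector field $Z$ \emph{generating} if $V=\Ree Z$, $JV$ and their iterated brackets span the real tangent space at every point. We claim that, for a residual set of smooth automorphisms $A$ of $T^{1,0}X$, all the fields $AY_j$ are generating. The argument is a variant of Lobry's \cite{lobry}.

Suppose $V(x)\neq0$, and consider the vectors $v_k=(\ad_V)^k(JV)(x)$ for $1\leq k\leq4n$. Choose a real function $\xi$ with $\xi=0$, $V\xi=1$ and $(JV)\xi=0$ at $x$. For any real vector field $W$, replacing $V$ by $V+\xi^kW$ leaves $v_1,\dots,v_{k-1}$ unchanged and adds $k!\,JW(x)$ to $v_k$. Hence $(v_1,\dots,v_{4n})$ is a submersive function of the $4n$-jet of $V$. For $V=\Ree AY_j$, it is therefore a submersive function of the $4n$-jet of $A$.

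The $4n$-tuples which do not span $\mathbb R^{2n}$ form a finite union of submanifolds of codimension at least $2n+1$. As $\dim_{\mathbb R}X=2n$, the claim follows from Thom's jet transversality theorem.

Choose such an $A$ close to the identity, and put $\theta_2=\theta_1(A^{-1}\cdot,A^{-1}\cdot)$. Then $\theta_2+\Ric(\Omega)>0$, and $AY_j\in\ker\theta_2$. Let $\theta_3\geq0$ be a smooth form on $U_1$ whose kernel is exactly $\mathbb C\,AY_1$. Take $0\leq\zeta\in C_c^\infty(U_1)$ with $\zeta\not\equiv0$, and set
\begin{align*}
\theta=\theta_2+\zeta\theta_3.
\end{align*}
Then (A1) holds. On $\{\zeta>0\}$ the kernel of $\theta$ is spanned by $AY_1$. This field is generating and $n\geq2$, so the kernel is not involutive, and (A3) holds on a smaller open set. Finally, near every point $\ker\theta$ contains a generating field, namely $AY_1$ on $U_1$ and $AY_j$ on $U_j\setminus\operatorname{supp}\zeta$.

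\emph{Step 3.} We prove (A2) by Bony's form of the strong maximum principle. Let $u$ be bounded and $\theta$-plurisubharmonic, and let $\Sigma$ be the nonempty closed set on which $u$ attains its maximum. Work in a chart with a generating field $Z\in\ker\theta$, and put $Lh=\ddb h(Z,\bar Z)$. If $h$ is smooth and $u+h$ has a local maximum at a point, then $i\ddb h\leq\theta$ there, and so $Lh\leq0$.

Suppose that a closed ball $\overline{B(x',d)}$ meets $\Sigma$ only at a boundary point $x_0$, and that $Z(|x-x'|^2)\neq0$ at $x_0$. For large $N$, the function $h=e^{-N|x-x'|^2}-e^{-Nd^2}$ has $Lh>0$ on a small ball about $x_0$. For small $\epsilon>0$, $u+\epsilon h$ is less than $\max u$ on the boundary of that ball, and equals $\max u$ at $x_0$. So it has an interior maximum, a contradiction.

Thus $\Ree Z$ and $\Imm Z$ are orthogonal to every exterior normal of $\Sigma$. By \cite[Th\'eor\`eme 2.1]{bony}, a Lipschitz vector field with this property has a flow which preserves $\Sigma$. Since $Z$ is generating, Chow's theorem shows that $\Sigma$ is open. Hence $\Sigma=X$.
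\end{proof}

\noindent The converse is a short application of the maximum principle:

\begin{proposition}\label{s5_Converse}
Suppose that $K_X$ is pseudoeffective. Then along any solution of \eqref{s1_Flow}, the ratio $\omega(t)^n/\omega_0^n$ stays bounded away from zero at almost every point.
\end{proposition}
\begin{proof}
Choose a quasi-plurisubharmonic $u\leq0$ with $-\Ric(\omega_0)+i\ddb u\geq0$, and put $v=\log(\omega^n/\omega_0^n)$. Let $\epsilon>0$ and $T'<T$. Suppose that the lower semicontinuous function $v-u+\epsilon t$ attains its minimum over $X\times[0,T']$ at a positive time. At that point $v$ touches $u$ from above, up to a constant, so $-\Ric(\omega)=-\Ric(\omega_0)+i\ddb v\geq0$. Then $\dot v=-R\geq0$, contradicting $\dot v+\epsilon\leq0$. So the minimum occurs at $t=0$. Letting $\epsilon\to0$ gives $v\geq u$, and $u$ is finite almost everywhere.
\end{proof}

\section{Hopf surfaces of class 1}\label{s6}

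\noindent Let $X=M_{\alpha,\beta}$ and $\rho=\log\Phi$. The form $\partial\rho$ descends to $X$, and so does the volume form $\Omega=\Phi^{-2}\,idz\wedge d\bar z\wedge idw\wedge d\bar w$. With $\sigma=i\ddb\rho$ we have
\begin{align*}
\Theta=i\partial\rho\wedge\bar\partial\rho,\qquad\sigma=\omega_{\mathrm{GO}}-\Theta,\qquad\Ric(\Omega)=2\sigma.
\end{align*}
We use the facts that $\sigma\geq0$ and $(\omega_{\mathrm{GO}}-2s\sigma)^2=(1-2s)\omega_{\mathrm{GO}}^2$; see \cite{edwards} or \cite[Section 4]{ss}. Since $\Theta^2=0$, they give
\begin{align}\label{s6_Identities}
\sigma^2=0,\qquad2\sigma\wedge\Theta=\omega_{\mathrm{GO}}^2,\qquad\bar\partial\Theta=-\sigma\wedge\bar\partial\rho,\qquad i\ddb\Theta=-\sigma^2=0.
\end{align}
In particular, $\Theta+T\Ric(\Omega)=2T\omega_{\mathrm{GO}}+(1-2T)\Theta$ is Gauduchon. Theorem \ref{s1_Theorem2} now follows from Theorem \ref{s1_Theorem3} and our last result:

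\begin{proposition}
The forms $\theta=\Theta$ and $\Omega$ satisfy {\rm(A1)--(A3)}.
\end{proposition}
\begin{proof}
We have $\Theta+\Ric(\Omega)=\omega_{\mathrm{GO}}+\sigma>0$, which is (A1). The kernel of $\Theta$ is the line field $\ker\partial\rho$. If $Z$ spans it, then $\partial\rho$ vanishes on $Z$ and $\bar Z$, while $\partial\rho([Z,\bar Z])=\ddb\rho(Z,\bar Z)\neq0$ by \eqref{s6_Identities}. This is (A3).

Suppose that $\Xi=\Theta+i\ddb u$ is a positive current. Then $\int_X\Xi\wedge\Theta=0$ by \eqref{s6_Identities}, so the positive measure $\Xi\wedge\Theta$ vanishes. By positivity, $\Xi=f\Theta$ with $f$ a measure. Since $(f-1)\Theta=i\ddb u$ is closed,
\begin{align*}
\bar\partial f\wedge\Theta=(f-1)\,\sigma\wedge\bar\partial\rho.
\end{align*}
Wedging with $\partial\rho$ gives $(f-1)\,\sigma\wedge\Theta=0$, so $f=1$. Thus $u$ is pluriharmonic, hence constant. This is (A2).
\end{proof}

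\end{document}
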